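\documentclass[11pt]{article}
\usepackage{jcappub}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ER}{E_{\rm R}}
\newcommand{\mDM}{m_\chi}
\newcommand{\keVee}{{\rm keVee}}
\newcommand{\Gl}{\underline{G}}

\title{Anapole Dark Matter and the lowest DAMA/LIBRA bins: a bound for every mass and every halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{An earlier halo--independent study left anapole dark matter
marginally allowed as the origin of the DAMA/LIBRA--phase2 modulation
below 2 keVee. We derive an analytic upper bound on the modulation
amplitude that holds for every WIMP mass and every velocity
distribution. It rests on a sharp inequality between the moments of the
sodium and xenon recoil spectra, and on the expected solar neutrino
signal, which calibrates the xenon response. With the results of
PandaX--4T, LZ, CDMSlite and CRESST--III, and under stated assumptions on
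their sensitivity, anapole dark matter supplies at most 21\% of the DAMA
amplitude in 1.5--2 keVee and 14\% in 2--6 keVee. Over the whole 1--2
keVee interval, recoils with a mean signal above 0.7 keVee supply at most
21\%. Below 50 GeV the three figures are 17\%, 5\% and 15\%. We conclude
that no choice of mass or halo lets anapole dark matter reproduce the two
DAMA bins below 2 keVee.}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:introduction}

If the halo of our Galaxy is made of Weakly Interacting Massive Particles
(WIMPs), the motion of the Earth should modulate their scattering rate
over the year. The DAMA collaboration observes such a modulation in
sodium iodide, down to 1 keV electron--equivalent (keVee) in its second
phase~\cite{dama}. Other detectors find no corresponding signal, but
comparing different targets requires a WIMP interaction, a mass and a
velocity distribution.

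Anapole Dark Matter (ADM)~\cite{pospelov,fz,ho} has been one of the
harder cases to exclude, because the large magnetic moment of sodium
enhances its rate in DAMA. In 2014 it was still viable~\cite{delnobile}
in the halo--independent approach~\cite{fox,generalized}. Kang, Scopel,
Tomar, Yoon and Gondolo~\cite{kang} then studied masses between 5 and 10
GeV and excluded the bins above 2 keVee. They found the two bins below 2
keVee marginally allowed at their full measured amplitude, near
7--8 GeV. They also noted that their test compares differently defined
averages of the halo function, so that these two bins call for a better
method.

Later work has strengthened the case against DAMA. ANAIS--112 and
COSINE--100, which also use sodium iodide, jointly exclude the modulation
at $4.7\sigma$ in 1--6 keVee~\cite{anaiscosine}. However, their measured
sodium quenching factors are smaller than that of DAMA. Testing the DAMA
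interval 1--2 keVee requires recoils below 6.7 keV, and COSINE--100 has
only recently reached a threshold that covers it~\cite{cosine_low}.
Direct detection limits on the anapole moment have been
updated~\cite{irt}, and a recent global fit again finds strong tension
between DAMA and the null searches~\cite{global}. Optimization over all
halos has been carried out numerically, one mass at a
time~\cite{ir,gs,cirw}. We know of no bound on the ADM contribution below
2 keVee that is uniform in both the mass and the halo.

In the present paper we derive such a bound. It limits ADM to about one
fifth of the measured amplitude (Table~\ref{tab:result}), and every step
can be checked by hand. The decomposition of the halo into streams is
taken from Refs.~\cite{ir,gs,cirw}, and the use of the momentum transfer
as the common variable from Refs.~\cite{ffk,anderson}. The resemblance
between solar neutrino and light WIMP spectra is also
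known~\cite{billard}. The new elements are a moment inequality that
removes the WIMP mass, a lower bound on the xenon response obtained from
the expected neutrino count, and a reduction of the comparison to
finitely many numbers.

Section~\ref{sec:model} presents the model and the moment inequality.
Section~\ref{sec:analysis} bounds the DAMA response from above and the
other responses from below, and then combines them. We conclude in
Section~\ref{sec:conclusions}. The experimental inputs are collected in
Appendix~\ref{app:exp}.

\section{The model}
\label{sec:model}

ADM is a Majorana fermion $\chi$ with the photon coupling
$(g/2\Lambda^2)\,\bar\chi\gamma^\mu\gamma^5\chi\,\partial^\nu F_{\mu\nu}$.
Its elastic cross section on a nucleus $T$ of mass $m_T$, charge $Z_T$,
spin $J_T$ and magnetic moment $\mu_T$ can be written
as~\cite{delnobile,kang}
\begin{equation}
\frac{\ud\sigma_T}{\ud\ER}=\sigma_{\rm ref}\frac{m_TZ_T^2}{m_{\chi N}^2}
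\left[\left(1-\frac{v_{\rm min}^2}{v^2}\right)F_{{\rm E},T}^2
+b_T\,r_T^2\,\frac{v_{\rm min}^2}{v^2}\,F_{{\rm M},T}^2\right],
\label{eq:xsec}
\end{equation}
where
\begin{equation}
r_T=\frac{\mDM}{\mDM+m_T},\qquad
b_T=\frac{2\mu_T^2}{Z_T^2}\,\frac{J_T+1}{3J_T}\,\frac{m_T^2}{m_N^2}.
\end{equation}
Here $\sigma_{\rm ref}\propto g^2/\Lambda^4$ is a reference cross section,
$m_N$ is the nucleon mass, $m_{\chi N}$ and $m_{\chi T}$ are reduced
masses, and $v_{\rm min}=q/2m_{\chi T}$ at momentum transfer $q$. We set
$c=1$ and treat each element as one nucleus with its mean mass. The values
$\mu_{\rm Na}=2.218$, $J_{\rm Na}=3/2$, $\mu_{\rm I}=2.813$ and
$J_{\rm I}=5/2$ give $b_{\rm Na}<24$ and $b_{\rm I}<42$.

For sodium and iodine we assume only that the form factors do not exceed
1. For the other targets we drop the magnetic term and use the Helm form
factor~\cite{ls}. Both choices favor a WIMP interpretation of DAMA.

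We label every recoil by the mean signal that a sodium recoil of the same
momentum would give in DAMA,
\begin{equation}
y=Q_{\rm Na}\frac{q^2}{2m_{\rm Na}},\qquad Q_{\rm Na}=0.3,
\end{equation}
in keVee. Thus $y/\ER=1.713$, $0.948$ and $2.40$ for Xe, Ge and W. With
$Q_{\rm I}=0.09$, an iodine recoil has mean signal $y/\eta$, where
$\eta=18.4$. Let $Y_T$ be the value of $y$ at the endpoint
$q=2m_{\chi T}v$. WIMPs of speed $v$ then give a rate per unit detector
mass
\begin{equation}
\frac{\ud^2R_T}{\ud v\,\ud y}=\varphi(v,t)\,k_T
\left[\left(1-\frac{y}{Y_T}\right)F_{{\rm E},T}^2
+b_Tr_T^2\frac{y}{Y_T}F_{{\rm M},T}^2\right],\qquad 0\le y\le Y_T .
\label{eq:spectrum}
\end{equation}
The function $\varphi\ge0$ is proportional to $\sigma_{\rm ref}$ times the
WIMP flux and is the same for all targets. The constant $k_T$ is
$C_TZ_T^2/m_T$, with $C_T$ the mass fraction, divided by its value for
sodium in NaI. It equals 23.22 for I in NaI, 27.51 for Xe, 17.46 for Ge
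and 23.56 for W in CaWO$_4$.

With $r=r_{\rm Na}$, the endpoints are related by
\begin{equation}
Y_{\rm Na}=(1-c_Tr)^2\,Y_T,\qquad c_T=1-m_{\rm Na}/m_T .
\label{eq:endpoints}
\end{equation}
Raising the WIMP mass therefore strengthens the magnetic term of sodium,
but also lowers the sodium endpoint relative to that of a heavier nucleus.
The two effects compensate in the moments of the spectrum. For $N\ge1$,
\begin{equation}
\int_0^{Y_{\rm Na}}\!\ud y\;y^{N-1}
\left[1-\frac{y}{Y_{\rm Na}}+24r^2\frac{y}{Y_{\rm Na}}\right]
=\kappa_N(r)\,\frac{Y_T^N}{N(N+1)}
\le K_N\int_0^{Y_T}\!\ud y\;y^{N-1}\left(1-\frac{y}{Y_T}\right),
\label{eq:moment}
\end{equation}
where
\begin{equation}
\kappa_N(r)=(1-c_Tr)^{2N}(1+24Nr^2),\qquad
K_N=\max_{0\le r\le1}\kappa_N(r).
\end{equation}
The constant $K_N$ depends on neither the mass nor the speed. It is the
best constant in Eq.~(\ref{eq:moment}), since $r$ takes every value in
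$(0,1)$.

The stationary points of $\kappa_N$ solve $24(N+1)c_Tr^2-24r+c_T=0$. If
there is no real root then $K_N=1$. Otherwise $K_N$ is the larger of 1 and
$\kappa_N(r_+)$, with
\begin{equation}
r_+=\frac{1+\sqrt{1-(N+1)c_T^2/6}}{2(N+1)c_T}.
\end{equation}
We round down to $c_{\rm Xe}=0.82$ and $c_{\rm Ge}=0.68$, which can only
increase $\kappa_N$. Then $\kappa_5(r_+)=0.998$ for xenon and
$\kappa_8(r_+)=0.966$ for germanium. Since $\kappa_N^{1/N}$ does not
increase with $N$,
\begin{equation}
K_N=1\quad\text{for } N\ge5\ \text{(Xe)}\quad\text{and for }N\ge8\ \text{(Ge)}.
\end{equation}
In the high moments, which govern the rate near threshold, the magnetic
moment of sodium gives ADM no advantage at any mass.

\section{Analysis}
\label{sec:analysis}

We model the signal recorded by DAMA, for a recoil of mean signal $e$,
as~\cite{apparatus}
\begin{equation}
E'=e+\xi\,\sigma(e),\qquad \sigma(e)=0.448\sqrt e+0.0091\,e ,
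\label{eq:resolution}
\end{equation}
where $\xi$ is a standard normal variable. We discard fluctuations with
$|\xi|>5$. We consider three windows, of width $\Delta E'$:
\begin{itemize}
\item[A:] 1--2 keVee, counting the recoils with $e\ge0.7$ keVee (sodium
recoils above 2.3 keV);
\item[B:] 1.5--2 keVee, counting all recoils;
\item[C:] 2--6 keVee, counting all recoils.
\end{itemize}
Let $P(e)$ be the probability that a recoil is counted in the window. The
DAMA rate is $\int\ud v\,\varphi\,(D_{\rm Na}+D_{\rm I})$, where
$D_{\rm Na}$ and $D_{\rm I}$ are the integrals over $y$ of the coefficient
of $\varphi$ in Eq.~(\ref{eq:spectrum}), weighted by $P(y)$ and
$P(y/\eta)$ respectively. A null search $j$ with efficiency $\epsilon_j$
counts a rate of at least $\int\ud v\,\varphi\,G_j$, where
\begin{equation}
G_j=k_T\int_0^{Y_T}\ud y\;\epsilon_j\,F_{{\rm E},T}^2\left(1-\frac{y}{Y_T}\right).
\label{eq:G}
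\end{equation}

As in Ref.~\cite{kang}, we take the time dependence to be
$\varphi=\varphi^0+\varphi^1\cos\omega(t-t_0)$ and apply the null results
to the annual mean, $\int\ud v\,\varphi^0G_j\le L_j$. The limits $L_j$ are
listed in Table~\ref{tab:inputs}. The only property of the halo that we
use is $\varphi\ge0$, which implies $|\varphi^1|\le\varphi^0$. In
particular we impose no escape velocity. If nonnegative constants
$\lambda_j$ satisfy
\begin{equation}
D_{\rm Na}+D_{\rm I}\le\sum_j\lambda_jG_j\qquad\text{for all }v,
\label{eq:domination}
\end{equation}
then the modulation amplitude $S_{\rm m}$ per keVee obeys
\begin{equation}
S_{\rm m}\,\Delta E'=\int\ud v\,\varphi^1(D_{\rm Na}+D_{\rm I})
\le\int\ud v\,\varphi^0\sum_j\lambda_jG_j\le\sum_j\lambda_jL_j .
\label{eq:master}
\end{equation}
This compares counting rates directly and involves no average of the halo
function. It remains to find constants that work for all masses.

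\subsection{The DAMA response}
\label{sec:dama}

We first bound $P$ by power laws. Let $E_1=1$ for window A and $E_1=1.5$
for windows B and C, and set $\alpha=\sigma(E_1)/\sqrt{E_1}$. The ratio
$\sigma(e)/\sqrt e$ increases with $e$, so on both sides of $e=E_1$
\begin{equation}
P(e)\le\bar\Phi(z),\qquad z=\frac{E_1-e}{\alpha\sqrt e},
\end{equation}
where $\bar\Phi$ is the upper tail of the normal distribution.

The function $\ln\bar\Phi(z)$ is concave in $\ln e$. To see this, let
$H=-\ud\ln\bar\Phi/\ud z$, which satisfies $H>\max(z,0)$ and
$\ud H/\ud z=H(H-z)$. With primes denoting derivatives in $\ln e$, we have
$z''=z/4$ and $z'^2=z^2/4+E_1/\alpha^2$. Hence
\begin{equation}
(\ln\bar\Phi)''=-H\left[(H-z)\,z'^2+z/4\right].
\end{equation}
The bracket is positive for $z\ge0$. It is also positive for $z<0$,
because then $H-z>|z|$ and $z'^2>1/4$. The tangent at any point $e_*$ is
therefore a global upper bound,
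\begin{equation}
P(e)\le p_*\left(\frac{e}{e_*}\right)^{N-1},\qquad
p_*=\bar\Phi(z_*),\qquad
N=1+H(z_*)\frac{E_1+e_*}{2\alpha\sqrt{e_*}} .
\label{eq:tangent}
\end{equation}

Table~\ref{tab:tangents} lists the tangents we use. We also use the
constant bound $P\le p_*$, which is the case $N=1$. Here $p_*=1$ for A and
C, and $p_*=0.37$ for B. Indeed, in window B one has
$P\le\bar\Phi(z)<0.36$ for $e\le1.3$. For $e\ge1.3$ one has
$\sigma>0.522$, so an interval of width 0.5 has probability below 0.37.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|cc|c}
Bound & a & b & c & d & e & f & g\\\hline
$E_1$ & 1.5 & 1.5 & 1.5 & 1.5 & 1 & 1 & --\\
$e_*$ & 0.35 & 0.5 & 0.75 & 1.25 & 0.5 & 1 & --\\
$p_*$ & $1.150\times10^{-5}$ & $1.035\times10^{-3}$ & 0.02964 & 0.3131 & 0.06094 & 0.5 & 0.37 or 1\\
$N$ & 16.149 & 11.342 & 7.430 & 4.031 & 5.591 & 2.746 & 1\\
$K_N$ & 1 & 1 & 1 & 1.15 & 1 & 1.48 & 2.5
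\end{tabular}
\caption{Power--law bounds on $P$. The constant $K_N$ refers to xenon. For
a and b it equals 1 for germanium as well.\label{tab:tangents}}
\end{table}

Write $u=Y_{\rm Xe}$. Equations~(\ref{eq:moment}) and (\ref{eq:tangent})
give
\begin{equation}
D_{\rm Na}\le\bar D(u)=\frac{K_N\,p_*e_*}{N(N+1)}\left(\frac{u}{e_*}\right)^{N}.
\label{eq:Dbar}
\end{equation}
The same holds with $u$ replaced by $w=Y_{\rm Ge}$ and the germanium value
of $K_N$. For iodine we integrate the same power law and use
$Y_{\rm I}\le u$ and $N\ge1$ to obtain
\begin{equation}
D_{\rm I}\le(1+42r_{\rm I}^2)\,\bar J(u),\qquad
\bar J(u)=\frac{k_{\rm I}\eta\,p_*e_*}{N+1}\left(\frac{u}{\eta e_*}\right)^{N}.
\label{eq:Jbar}
\end{equation}

For fast WIMPs we need a bound that does not grow with $u$. At fixed
$\xi$, inverting Eq.~(\ref{eq:resolution}) for $E'>0$ gives
\begin{equation}
\frac{\ud e}{\ud E'}=\frac{1-\tau}{1+x},\qquad x=0.0091\,\xi,\qquad
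\tau=\frac{0.448\,\xi}{\sqrt{(0.448\,\xi)^2+4(1+x)E'}} .
\end{equation}
Since $|x|\le0.0455$ and $|\tau|<1$, the values of $|\tau|$ at $\pm\xi$
differ by less than 0.047. The average of $\ud e/\ud E'$ over $\pm\xi$ is
thus below $2.047/(2\times0.9545)<1.08$. It follows that
$\int P\,\ud e\le1.08\,\Delta E'$, and we may take
\begin{equation}
\bar D=24\times1.08\,\Delta E',\qquad \bar J=1.08\,k_{\rm I}\eta\,\Delta E'
\label{eq:saturation}
\end{equation}
at any speed.

Finally, $P$ vanishes for $e<0.7$ in window A by definition. It vanishes
for $e<0.28$ in B and C, because $e+5\sigma(e)<1.5$ there.

\subsection{The response of the null searches}
\label{sec:null}

For CRESST--III, CDMSlite and the paired (scintillation plus ionization)
sample of PandaX--4T we use constant floors $\underline\epsilon$ and
$\underline F^2$ on an interval $y_1\le y\le y_2$, given in
Table~\ref{tab:inputs}. For an endpoint $Y\ge y_1$, Eq.~(\ref{eq:G}) is
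then bounded below by
\begin{equation}
\Gl(Y)=k_T\,\underline\epsilon\,\underline F^2\;
\frac{(Y-y_1)^2-(Y-y_2)_+^2}{2Y},
\label{eq:Gflat}
\end{equation}
where $(x)_+=\max(x,0)$.

For xenon, $F_{\rm E}^2\ge e^{-\ER/18\,{\rm keV}}$ up to 40 keV. This holds
because $\ln F_{\rm E}^2$ is concave in $\ER$ below its first zero and
$F_{\rm E}^2(40~{\rm keV})=0.110$. For LZ this gives, with $E$ in keV,
\begin{equation}
\Gl(u)=23.56\int_{5.4}^{40}\ud E\;e^{-E/18}\left(1-\frac{1.713\,E}{u}\right)_+ .
\label{eq:GLZ}
\end{equation}

The most important input for light WIMPs is the ionization--only (US2)
sample of PandaX--4T~\cite{pandax}. The collaboration quotes an efficiency
threshold $\epsilon_0=1\%$ at $E_0=0.33$ keV. It expects 43 events from
solar $^8$B neutrinos in an exposure $X=1.04$ tonne--years. We assume that
$\epsilon\le\epsilon_0$ below $E_0$, and that $\ln\epsilon$ is concave in
$\ln\ER$ above it. We now show that these facts bound the response from
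below.

A neutrino of energy $E_\nu$ gives the recoil spectrum
$F_{\rm E}^2\,(1-E/E_m)$ with $E_m=2E_\nu^2/m_T$, which has the same form
as the charge term of ADM. We use the standard fit
$E_\nu^2(15.1~{\rm MeV}-E_\nu)^{2.75}$ to the $^8$B
spectrum~\cite{raffelt}. Integrating by parts twice gives the recoil rate
\begin{equation}
\nu(E)=\nu_0F_{\rm E}^2\,\psi(E),\qquad
\psi=(1-s)^{4.75}(1+4.75\,s),\qquad s=\sqrt{\frac{E}{3.729~{\rm keV}}},
\end{equation}
for $s\le1$. For a flux of $5.46\times10^6~{\rm cm^{-2}s^{-1}}$ and a weak
charge of 75, one has $\nu_0=2.3\times10^3$ per tonne, year and keV. The
same fit gives $\langle E_m^3\rangle=1.854~{\rm keV}^3$.

Compare $\epsilon$ with $\epsilon_*=\epsilon_0(E/E_0)^2$. A detector with
efficiency $\epsilon_0$ below $E_0$ and $\epsilon_*$ above it would record
\begin{equation}
X\epsilon_0\left[\int_0^\infty\!\frac{E^2}{E_0^2}\,\nu\,\ud E
+\int_0^{E_0}\!\left(1-\frac{E^2}{E_0^2}\right)\nu\,\ud E\right]
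\le X\epsilon_0\nu_0\left[\frac{\langle E_m^3\rangle}{12E_0^2}+\frac{2E_0}{3}\right]
=39.2
\end{equation}
neutrino events. This is less than 43, so
$\int_{E_0}^\infty(\epsilon-\epsilon_*)\,\nu\,\ud E>0$. Moreover,
$\ln(\epsilon/\epsilon_*)$ is concave in $\ln E$ and vanishes at $E_0$.
Hence $\epsilon-\epsilon_*$ is nonnegative from $E_0$ up to some energy
$E_c$ and nonpositive beyond it. By the usual single--crossing
argument~\cite{karlin}, every nonincreasing $h\ge0$ satisfies
\begin{equation}
\int_{E_0}^\infty(\epsilon-\epsilon_*)\,\nu\,h\,\ud E\ \ge\
h(E_c)\int_{E_0}^\infty(\epsilon-\epsilon_*)\,\nu\,\ud E\ \ge\ 0 .
\label{eq:crossing}
\end{equation}

For a WIMP with xenon endpoint $E_0<E_m\le1.41$ keV, take $h=\theta/\psi$
on $[E_0,E_m]$ and $h=0$ beyond, where
\begin{equation}
\theta(E)=\min\left\{1-\frac{E}{E_m},\
\left(1-\frac{E_0}{E_m}\right)e^{-\gamma(E-E_0)}\right\},\qquad
\gamma=2.5~{\rm keV}^{-1}.
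\end{equation}
This $h$ is the product of two nonincreasing factors. The first is
$e^{-\gamma E}/\psi$, because on this range
\begin{equation}
-\frac{\ud\ln\psi}{\ud E}=\frac{3.662~{\rm keV}^{-1}}{(1-s)(1+4.75\,s)}<\gamma .
\end{equation}
The second is $e^{\gamma E}\theta$, which is the minimum of a constant and
a log--concave function that equals this constant at $E_0$.
Equation~(\ref{eq:crossing}) then gives
\begin{equation}
\int\epsilon\,F_{\rm E}^2\left(1-\frac{E}{E_m}\right)_+\ud E
\ \ge\ \int_{E_0}^{E_m}\epsilon\,F_{\rm E}^2\,\theta\,\ud E
\ \ge\ \int_{E_0}^{E_m}\epsilon_*F_{\rm E}^2\,\theta\,\ud E .
\end{equation}
With $F_{\rm E}^2\ge0.92$ and $y_0=0.5654$, the lower bound for
$y_0\le u\le2.4$ is
\begin{equation}
\Gl(u)=0.253\int_{y_0}^{u}\ud y\,\frac{y^2}{y_0^2}\,
\min\left\{1-\frac yu,\ \left(1-\frac{y_0}{u}\right)e^{-1.46(y-y_0)}\right\}.
\label{eq:GUS2}
\end{equation}
For $u\le1.25$ the minimum is always the first entry. For $u=2.4$ it is the
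second entry up to $y=2.23$, and in evaluating that case we drop the rest
of the integral.

\subsection{Halo-- and mass--independent bound}
\label{sec:bound}

Each $\Gl$ above is an integral over $\ln y$ of a function that is jointly
log--concave in $\ln y$ and in the logarithm of the endpoint. This follows
because $(1-y/u)_+$, powers, decaying exponentials and indicator functions
of intervals have this property, and products and minima preserve it.
Pr\'ekopa's theorem states that the marginal of a log--concave function is
log--concave~\cite{prekopa}. Hence $\ln\Gl$ is concave in $\ln u$.

Since $\bar D$ and $\bar J$ are powers of $u$, the ratios $\bar D/\Gl$ and
$\bar J/\Gl$ are log--convex in $\ln u$. \emph{On any interval they are
therefore largest at one of its two ends.} On an unbounded interval we use
the constants of Eq.~(\ref{eq:saturation}). There the lower end suffices,
because Eq.~(\ref{eq:GLZ}) increases with $u$.

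Table~\ref{tab:check} evaluates the ends. Its rows cover all masses and
speeds, as follows.
\begin{itemize}
\item For sodium in window A there is no signal if $u<0.7$, and the xenon
rows cover $u\ge0.7$.
\item For sodium in B and C the xenon rows cover $u\ge0.6$. If $u<0.6$
then $Y_{\rm Na}\le w\le u<0.6$, and there is no signal if $w<0.28$. The
first two rows cover the remaining values of $w$. In the CRESST--III row
we use $Y_{\rm W}\ge w$ and the monotonicity of Eq.~(\ref{eq:G}).
\item Iodine gives no signal for $u<0.7\eta$ in A, or for $u<0.28\eta$ in
B and C. The lower block covers the rest.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{llcccccc}
Window & Search & Interval & Bound & $\bar D$ or $\bar J$ at ends & $\Gl$ at ends & Ratio\\\hline
\multicolumn{7}{l}{Sodium}\\
B, C & CRESST--III & $w$: 0.28, 0.42 & a & $4.0\cdot10^{-10}$, $2.8\cdot10^{-7}$ & 0.21, 0.49 & $5.8\cdot10^{-7}$\\
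B, C & CDMSlite & $w$: 0.42, 0.6 & b & $5.2\cdot10^{-7}$, $2.93\cdot10^{-5}$ & 0.0091, 0.314 & $9.4\cdot10^{-5}$\\
B, C & US2 & 0.6, 1.1 & c & $6.8\cdot10^{-5}$, 0.0062 & $2.6\cdot10^{-4}$, 0.0584 & 0.27\\
B, C & US2 & 1.1, 2.4 & d & 0.0133, 0.308 & 0.0584, 0.514 & 0.60\\
A & US2 & 0.7, 1.1 & e & 0.0055, 0.068 & 0.0038, 0.0584 & 1.45\\
A & US2 & 1.1, 2.4 & f & 0.0936, 0.797 & 0.0584, 0.514 & 1.61\\
B, C & paired & 2.4, 4 & d & 0.308, 2.42 & 0.0132, 0.133 & 23.4\\
A & paired & 2.4, 4 & f & 0.797, 3.24 & 0.0132, 0.133 & 60.4\\
B & paired & 4, 11 & g & 1.85, 5.09 & 0.133, 0.412 & 14.0\\
A, C & paired & 4, 11 & g & 5.0, 13.8 & 0.133, 0.412 & 37.6\\
B & LZ & 11, 33 & g & 5.09, 15.3 & 1.38, 68.4 & 3.7\\
A, C & LZ & 11, 33 & g & 13.8, 41.3 & 1.38, 68.4 & 10.0\\
all & LZ & 33, $\infty$ & (\ref{eq:saturation}) & 104 & 68.4 & 1.6\\\hline
\multicolumn{7}{l}{Iodine}\\
B, C & paired & 4, 11 & b & $1.5\cdot10^{-6}$, 0.137 & 0.133, 0.412 & 0.34\\
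B, C & LZ & 11, 33 & d & 1.71, 143 & 1.38, 68.4 & 2.1\\
B & LZ & 33, 54 & g & 142, 233 & 68.4, 122 & 2.1\\
B & LZ & 54, $\infty$ & (\ref{eq:saturation}) & 232 & 122 & 2.0\\
C & LZ & 33, 160 & g & 384, 1860 & 68.4, 218 & 8.6\\
C & LZ & 160, $\infty$ & (\ref{eq:saturation}) & 1850 & 218 & 8.5\\
A & LZ & 12.8, 40 & f & 21.2, 482 & 4.8, 88.6 & 5.5\\
A & LZ & 40, $\infty$ & (\ref{eq:saturation}) & 463 & 88.6 & 5.3
\end{tabular}
\caption{Endpoint check of Eq.~(\ref{eq:domination}). Intervals are in $u$
unless marked. US2 and paired are the two PandaX--4T samples. The last
column bounds $\bar D/\Gl$ or $\bar J/\Gl$ on the interval. Numerators and
ratios are rounded up, and denominators down.\label{tab:check}}
\end{table}

For each window, let $\lambda_j^{\rm Na}$ and $\lambda_j^{\rm I}$ be the
largest ratios in the rows of search $j$. Then Eq.~(\ref{eq:domination})
holds with
$\lambda_j=\lambda_j^{\rm Na}+(1+42r_{\rm I}^2)\lambda_j^{\rm I}$.

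For $\mDM\le50$ GeV we have $1+42r_{\rm I}^2<4.72$. With rates in units of
$10^{-4}$ counts per day and kg (cpd/kg), and searches in the order of the
table, Eq.~(\ref{eq:master}) gives
\begin{equation}
\begin{aligned}
\text{A:}\quad S_{\rm m}\Delta E'&\le15.14+9.25+1.25+4.72\times0.69\simeq28.9,\\
\text{B:}\quad S_{\rm m}\Delta E'&\le0.48+2.13+5.64+3.58+0.47+4.72\times0.315\simeq13.8,\\
\text{C:}\quad S_{\rm m}\Delta E'&\le0.48+2.13+5.64+5.76+1.25+4.72\times1.13\simeq20.6 .
\end{aligned}
\label{eq:light}
\end{equation}

For $\mDM\ge50$ GeV the iodine factor is at most 43. In this range
$r\ge0.7$ lies beyond any stationary point of $\kappa_N$, so $K_N$ can be
replaced by $\kappa_N(0.7)$. This multiplies the sodium rows that use f by
less than 0.21, and those that use a--e by less than 0.05. We leave the
other rows unchanged and find
\begin{equation}
\begin{aligned}
\text{A:}\quad S_{\rm m}\Delta E'&\le3.18+5.76+1.25+43\times0.69\simeq39.9,\\
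\text{B:}\quad S_{\rm m}\Delta E'&\le0.42+2.15+0.47+43\times0.315\simeq16.6,\\
\text{C:}\quad S_{\rm m}\Delta E'&\le0.42+5.76+1.25+43\times1.13\simeq56.0 .
\end{aligned}
\label{eq:heavy}
\end{equation}
In B and C the first term now collects CRESST--III, CDMSlite and US2.

Equations~(\ref{eq:light}) and (\ref{eq:heavy}) are our main result, and
Table~\ref{tab:result} compares them with the data. Even a fully modulated
signal, with the mass and the halo chosen separately for each window, falls
short by a factor of almost five or more. In particular, the region near
7--8 GeV left open in Ref.~\cite{kang} is limited to 17\% of the amplitude
in the 1.5--2 keVee bin. The significance in that bin is set mainly by
DAMA's own error, since the measurement is only $3.8\sigma$ from zero.

\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc|ccc}
& & \multicolumn{3}{c|}{$\mDM\le50$ GeV} & \multicolumn{3}{c}{any $\mDM$}\\
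Window & DAMA & Bound & Fraction & Deficit & Bound & Fraction & Deficit\\\hline
A & $0.0198\pm0.0034$ & 0.0029 & 15\% & $5.0\sigma$ & 0.0040 & 21\% & $4.7\sigma$\\
B & $0.0164\pm0.0043$ & 0.0028 & 17\% & $3.2\sigma$ & 0.0033 & 21\% & $3.0\sigma$\\
C & $0.0103\pm0.0008$ & 0.0005 & 5\% & $12\sigma$ & 0.0014 & 14\% & $11\sigma$
\end{tabular}
\caption{Upper bounds on the ADM modulation amplitude for any velocity
distribution, in cpd/kg/keVee. The fraction refers to the DAMA central
value. The deficit is the gap in units of the DAMA error, with the limits
$L_j$ held fixed.\label{tab:result}}
\end{table}

In the rest of this section we examine how the result depends on its
assumptions.

\emph{Time dependence.} Suppose that $\cos\omega(t-t_0)$ averages to
$\zeta_j>-1$ over the live time of search $j$. Since
$\varphi^0+\zeta_j\varphi^1\ge(1+\zeta_j)(\varphi^1)_+$,
Eq.~(\ref{eq:master}) holds with $L_j$ replaced by $L_j/(1+\zeta_j)$.
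Setting $\zeta_j=-1/3$ for PandaX--4T, to allow for its running mostly in
winter and spring, leaves all fractions at or below 23\%. For an arbitrary
nonnegative annual time dependence sampled uniformly, the first Fourier
amplitude is at most twice the mean, and the bounds double.

\emph{Experimental inputs.} If the neutrino calibration is replaced by a
flat 1\% floor between 0.33 and 1.41 keV, the fractions for A and B below
50 GeV rise to about 30\%. Doubling the number of events allowed in LZ
raises the largest fraction to 19\% below 50 GeV and to 36\% for any mass.

\emph{Quenching factors.} The power laws (\ref{eq:tangent}) increase with
$e$, so they remain valid for any smaller quenching factors. Only
Eq.~(\ref{eq:saturation}) changes. For constant factors, the LZ terms grow
by at most the ratio of the nominal factor to the true one.

\emph{Several species.} Equation~(\ref{eq:domination}) is linear. Combining
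the sodium terms of Eq.~(\ref{eq:light}) with the iodine factor 43 limits
any mixture of ADM masses and couplings to 32\%.

Two limitations should be noted. First, we do not bound the contribution
to the 1--1.5 keVee bin from upward fluctuations of recoils with $e<0.7$
keVee, so that bin taken alone is not excluded. Such recoils are included
in window B and cannot supply the second bin. Second, the bounds give up
sharpness for uniformity. Above 2 keVee, at the masses studied there, the
numerical limits of Ref.~\cite{kang} are stronger than row C.

\section{Conclusions}
\label{sec:conclusions}

We have bounded the contribution of anapole dark matter to the DAMA
modulation without fixing the WIMP mass or the velocity distribution. The
mass drops out because the magnetic enhancement of sodium is compensated
by the longer recoil spectrum of heavier nuclei. The low--energy xenon
response is bounded through the expected solar neutrino signal, and
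log--concavity reduces the remaining comparison to a finite table.

Given the inputs of Appendix~\ref{app:exp}, elastic ADM scattering supplies
at most 21\% of the measured amplitude in 1.5--2 keVee and 14\% in 2--6
keVee. Recoils with a mean signal above 0.7 keVee supply at most 21\% of
the amplitude in 1--2 keVee.

We conclude that the two DAMA bins below 2 keVee, previously marginally
allowed, cannot both be reproduced by anapole dark matter of any mass in
any halo. The shortfall is at least $3\sigma$ in the second bin alone.

\appendix
\section{Experiments}
\label{app:exp}

We use the same DAMA release as Ref.~\cite{kang}. Its
efficiency--corrected amplitudes are $0.0232\pm0.0052$ in 1--1.5 keVee,
$0.0164\pm0.0043$ in 1.5--2 keVee and $0.0103\pm0.0008$ in 2--6 keVee, in
cpd/kg/keVee~\cite{dama}. Window A is compared with the average of the
first two.

Table~\ref{tab:inputs} lists the null results. Except for LZ, each $L_j$ is
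a 90\% C.L. upper limit with no background subtraction. The efficiency
floors are inferred from values quoted in the experimental papers and are
not digitized from the published curves. They are assumptions of our
analysis, as is the equality of the WIMP flux at all the underground
sites.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
Search & Target & $\ER$ (keV) & $\underline\epsilon$ & $\underline F^2$ & $L_j$ (cpd/kg)\\\hline
CRESST--III & W & 0.05--0.2 & 0.2 & 0.98 & 82.5\\
CDMSlite & Ge & 0.41--0.64 & 0.5 & 0.98 & 2.26\\
PandaX--4T US2 & Xe & 0.33--1.41 & Eq.~(\ref{eq:GUS2}) & 0.92 & $9.4\times10^{-4}$\\
PandaX--4T paired & Xe & 1.1--2.5 & 0.01 & 0.87 & $1.53\times10^{-5}$\\
LZ & Xe & 5.4--40 & 0.5 & Eq.~(\ref{eq:GLZ}) & $1.25\times10^{-5}$
\end{tabular}
\caption{Inputs from the null searches.\label{tab:inputs}}
\end{table}

CRESST--III~\cite{cresst} observed 441 events above 30.1 eV in a gross
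exposure of 5.689 kg--days, which gives a limit of 469 events. The average
survival probability is about 65\%, and the acceptance region contains at
least about half of the tungsten band. We lower the product to 0.2.

CDMSlite~\cite{cdmslite} measured an efficiency--corrected rate of
$16.33^{+8.18}_{-7.97}$ cpd/kg/keVee in 0.056--0.14 keVee. We use only
signals above 0.075 keVee, where the trigger efficiency reaches 50\% in
both run periods, and conservatively apply that factor again. The energy
conversion uses the collaboration's Lindhard model with $k=0.157$, close
to the measured $k=0.162\pm0.004$~\cite{bonhomme}.

PandaX--4T~\cite{pandax} observed 332 US2 events in 1.04 tonne--years and 3
paired events in 1.20 tonne--years. The limits are 356.6 and 6.68 events.
The expected US2 neutrino count is the sum of 18 and 25 for the two runs.
The paired efficiency reaches 1\% at 1.1 keV, and we assume that it stays
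above this value up to 2.5 keV.

For LZ~\cite{lz} we use the 3.3 tonne--year exposure of the 2024 search,
whose efficiency reaches 50\% at 5.4 keV. We allow 15 detected signal
events. This number is our recast and is not quoted by the collaboration.
For comparison, the published spin--independent limit of
$2.2\times10^{-48}~{\rm cm}^2$ at 40 GeV corresponds to about six recoils
in the full 4.2 tonne--years, before form factor and efficiency losses.

\end{document}
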